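\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{known}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sch}{\mathcal S}
\newcommand{\V}{\mathcal V}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\vskip.08in\underline{Step #1}:}

\begin{document}
\title[Unique continuation for the Hartree equation]{Unique Continuation from Two and Three Times for the Hartree Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two solutions of a Schr\"odinger equation with a local non-linearity which agree outside a compact set at two times are known to be equal. We show that this fails for the Hartree equation in $\R^3$: the pairs which violate it are dense among all pairs of Schwartz solutions. We also prove that agreement at three times forces the masses to be equal, and that two times suffice when all the multipole moments agree. For radial solutions the exact number of times needed is three.
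\end{abstract}
\maketitle

\section{Introduction}

This paper concerns unique continuation for pairs of solutions of the Hartree, or Schr\"odinger--Poisson, equation
\begin{equation}\label{H}
\partial_tu=i\big(\Delta u+\kappa\,(|x|^{-1}*|u|^2)\,u\big),\qquad (x,t)\in\R^3\times\R,\qquad \kappa=\pm1.
\end{equation}
We ask whether two solutions which agree outside a compact set at two different times must coincide.

The Cauchy problem for \eqref{H} is globally well posed \cite{CG}, \cite{GV}. Regularity and decay persist, and the mass $\|u(t)\|_{L^2}^2$ is conserved. In particular, data in the Schwartz class $\Sch=\Sch(\R^3)$ give solutions in $C(\R:\Sch)$. We call these Schwartz solutions.

For equations with a local non-linearity,
\begin{equation}\label{NLS}
\partial_tu=i(\Delta u+F(u,\overline u)),\qquad x\in\R^n,
\end{equation}
the answer is affirmative. The first results, due to Zhang \cite{Z} and Bourgain \cite{B}, compared a solution with the zero solution. Kenig, Ponce and Vega \cite{KPV03} treated two arbitrary solutions agreeing outside a convex cone at two times. Ionescu and Kenig \cite{IK04}, \cite{IK06} allowed unbounded potentials and gradient terms. Escauriaza, Kenig, Ponce and Vega \cite{EKPV06}, \cite{EKPV10} replaced the support conditions by Gaussian decay, and reached the constant in Hardy's uncertainty principle. The following form, which mixes support and decay, was obtained in \cite{KPV14}.

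\begin{known}[\cite{KPV14}]
Let $k>n/2$ be an integer, and let $F\in C^k$ vanish at the origin together with its first derivatives. Let $u_1,u_2\in C([0,T]:H^k(\R^n))$ solve \eqref{NLS}. If $u_1-u_2$ is supported in a half-space $\{x_1\le a\}$ at time $0$, and belongs to $L^2(e^{\epsilon|x_1|}dx)$ at a later time for some $\epsilon>0$, then $u_1\equiv u_2$.
\end{known}

The results for pairs rest on the fact that $u_1-u_2$ satisfies a linear equation with local lower order terms. For \eqref{H}, if we set
\begin{equation}\label{not}
w=u_1-u_2,\qquad V_l=\kappa|x|^{-1}*|u_l|^2,\qquad \psi=V_1-V_2,
\end{equation}
we find instead
\begin{equation}\label{weq}
\partial_tw=i(\Delta w+V_1w+\psi\,u_2),
\end{equation}
and $\psi$ need not vanish where $w$ does.

When $u_2\equiv0$ the last term disappears, and the linear theorems in the papers above apply. For a single solution there are also quantitative two-time estimates. These were proved by Wang, Li and Huang \cite{WLH} for local non-linearities, and by Bhimani and Chaurasia \cite{BC} for Hartree equations with kernels in $L^1+L^2$.

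The difficulty caused by the term $\psi u_2$ was pointed out by Kenig, Pilod, Ponce and Vega \cite{KPPV}, in their study of continuation from open sets for fractional Schr\"odinger equations. Their theorem covers two arbitrary solutions when the non-linearity is local, but requires $u_2\equiv0$ when a Hartree term is present. See \cite{LP} for a survey of non-local models. To our knowledge, the two-time problem for pairs of solutions of \eqref{H} has remained open.

Our main result settles it in the negative. We say that $u_1$ and $u_2$ \emph{agree near infinity at time $t$} if $u_1(\cdot,t)-u_2(\cdot,t)$ has compact support.

\begin{theorem}\label{T1}
Let $T>0$ and $f_1,f_2\in\Sch$. Every neighborhood of $(f_1,f_2)$ in $\Sch\times\Sch$ contains the initial data of two solutions $u_1,u_2$ of \eqref{H} such that
\begin{equation}\label{two}
u_1(\cdot,0)-u_2(\cdot,0)\in C_0^\infty(\R^3),\qquad u_1(\cdot,T)-u_2(\cdot,T)\in C_0^\infty(\R^3),
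\end{equation}
and $\|u_1(0)\|_{L^2}\ne\|u_2(0)\|_{L^2}$. If $f_1,f_2$ are radial, then $u_1,u_2$ can be taken radial.
\end{theorem}

None of these pairs agrees near infinity at a third time.

\begin{theorem}\label{T2}
If two Schwartz solutions of \eqref{H} agree near infinity at three different times, then they have the same mass.
\end{theorem}

The next result shows that the tail of the Coulomb field is the only obstruction to uniqueness from two times.

\begin{theorem}\label{T3}
Let $u_1,u_2$ be Schwartz solutions of \eqref{H} satisfying \eqref{two}. Assume that
\begin{equation}\label{multi}
\int_{\R^3}P(x)\,\big(|u_1(x,t)|^2-|u_2(x,t)|^2\big)\,dx=0,\qquad 0\le t\le T,
\end{equation}
for every harmonic polynomial $P$. Then $u_1\equiv u_2$.
\end{theorem}

For radial solutions the mean value property reduces \eqref{multi} to the equality of the masses. The three theorems therefore give a complete answer in that class.

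\begin{corollary}\label{C1}
Two radial Schwartz solutions of \eqref{H} are equal if they agree near infinity at three times, or if they have the same mass and agree near infinity at two times. Without the condition on the masses, two times do not suffice.
\end{corollary}

\underline{Remarks:} (a) There is no restriction on the size of the solutions, on $T$, or on the sign $\kappa$. One may take $f_1=f_2$ in Theorem \ref{T1}. Thus uniqueness fails arbitrarily close to any given Schwartz solution, for instance to zero or to a standing wave.

(b) The supports in \eqref{two} are not prescribed. They depend on $T$ and on the neighborhood.

(c) We do not decide the case of non-radial solutions with equal masses and different higher moments, either for two or for three times.

(d) A distinction between two and three times is known for the polynomial decay of a single solution of the Benjamin--Ono equation, see \cite{Io}, \cite{FLP}. There it is caused by the non-smooth dispersion relation.

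(e) Theorems \ref{T1} and \ref{T2} come from one linear fact. Let $U_l(t)$ be the propagator of the potential $V_l$. If the masses differ, then $\psi\sim\mu/|x|$ with $\mu\neq0$, and the operator $U_2(T)^{-1}U_1(T)-1$ is elliptic at infinity in phase space. It can be inverted, up to finite rank, with the loss of one derivative or one power of $x$. Hence a small perturbation added to \emph{both} initial data can cancel the tail of $w(T)$. With three times, the same ellipticity forces the solutions to be analytic in $x_1$ at the last time.

\vskip.05in
Section 2 collects the linear estimates. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 3, 4 and 5, respectively.

\section{Preliminary Estimates}

We write $\jb x=(1+|x|^2)^{1/2}$, and $(f,g)$ for the $L^2$ pairing. We fix a radial $\chi\in C_0^\infty(\{|x|<2\})$ with $0\le\chi\le1$ and $\chi=1$ for $|x|\le1$, and put $\chi_R=\chi(\cdot/R)$.

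For $z=(y,\xi)\in\R^6$ let
$$
\pi(z)f(x)=e^{i\xi\cdot(x-y/2)}f(x-y),\qquad Wf(z)=(2\pi)^{-3/2}(f,\pi(z)\gamma),
$$
where $\gamma=\pi^{-3/4}e^{-|x|^2/2}$. One has
\begin{equation}\label{gal}
e^{it\Delta}\pi(y,\xi)=\pi(y+2t\xi,\xi)\,e^{it\Delta}.
\end{equation}
Given a continuous weight $\omega>0$ with $\omega(z+z')\le C\jb{z'}^N\omega(z)$, let $M(\omega)$ be the space of $f\in\Sch'$ with
$$
\|f\|^2_{M(\omega)}=\int\omega\,|Wf|^2dz<\infty .
$$
We use the following standard facts about these modulation spaces, see \cite[Chapter 11]{G}.
\begin{itemize}
\item $M(\omega)$ is a Hilbert space in which $C_0^\infty$ is dense and on which $\pi(z)$ is bounded. Its dual is $M(1/\omega)$.
\item The map $W:M(\omega)\to L^2(\omega\,dz)$ remains bounded if $\gamma$ is replaced by any Schwartz function.
\item $W$ makes $M(\omega)$ a retract of $L^2(\omega\,dz)$, so these spaces interpolate like weighted $L^2$ spaces.
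\end{itemize}
If $f_n\rightharpoonup0$ in $M(\omega)$, then $Wf_n\to0$ pointwise and locally boundedly. Hence the inclusion $M(\omega)\subset M(\omega')$ is compact when $\omega'/\omega\to0$ at infinity.

Let $L=a\cdot x-ib\cdot\nabla$ with $a,b\in\R^3$, and let $\ell(z)=a\cdot y+b\cdot\xi$. Then $L\pi(z)=\pi(z)(L+\ell(z))$. By the second fact above,
\begin{equation}\label{symb}
\int\omega\,|\ell|^{2k}|Wf|^2dz\le C\sum_{j\le k}\|L^jf\|^2_{M(\omega)},
\end{equation}
and in the same way
\begin{equation}\label{equiv}
\|f\|_{M(\jb z^{2k}\omega)}\simeq\sum_{|\alpha|+|\beta|\le k}\|x^\alpha\partial^\beta f\|_{M(\omega)}.
\end{equation}
We put $\Sigma^s=M(\jb z^{2s})$, with norm $\|\cdot\|_s$. For integers $k\geq 0$ one has $\Sigma^k=H^k\cap L^2(\jb x^{2k}dx)$, and the norms $\|\cdot\|_k$ define the topology of $\Sch$.

Let $I$ be a compact interval of positive length containing $0$. Define
$$
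m(z)=\int_I\frac{dt}{\jb{y+2t\xi}},\qquad X^s=M(\jb z^{2s}m),\qquad Y^s=M(\jb z^{2s}/m),
$$
and $Z^k=L^2(I:\Sigma^k)$. Since $m\ge c\jb z^{-1}$,
\begin{equation}\label{emb}
\Sigma^{s+1/2}\subset Y^s,\qquad X^s\subset\Sigma^{s-1/2}.
\end{equation}
Finally, with $\rho=\jb x^{-1/2}$ and $t\in I$, let
$$
Bf(t)=\rho\,e^{it\Delta}f,\qquad GF(t)=\rho\int_0^te^{i(t-s)\Delta}\rho F(s)\,ds.
$$
We denote by $B^*$ and $G^*$ their adjoints for the $L^2$ pairings.

The inequality \eqref{smooth} below is a form of the local smoothing effect of \cite{CS}, \cite{Sj}, \cite{V}. The Coulomb weight fails to satisfy it by a logarithm, and this gives the compactness in (ii).

\begin{lemma}\label{L1}
Let $k\ge0$ be an integer.

\emph{(i)} $B:X^k\to Z^k$ and $B^*:Z^k\to Y^k$ are bounded, and $\|Bf\|_{Z^0}\simeq\|f\|_{X^0}$.

\emph{(ii)} $\rho B:X^k\to Z^k$ is compact, and
\begin{equation}\label{smooth}
\|\jb x^{-1}e^{it\Delta}f\|_{Z^k}\le C\|f\|_{k-1/2}.
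\end{equation}

\emph{(iii)} $G$ and $G^*$ are compact on $Z^k$.
\end{lemma}

\begin{proof}
We start with $k=0$. By \eqref{gal} and Plancherel's theorem in $\xi$,
$$
\int\jb{y+2t\xi}^{-s}|Wf(z)|^2dz=\int\big(\jb\cdot^{-s}*|e^{it\Delta}\gamma|^2\big)(x)\,|e^{it\Delta}f(x)|^2dx.
$$
The convolution is comparable to $\jb x^{-s}$, uniformly for $t\in I$. Taking $s=1,2$ and integrating in $t$ we get
$$
\|Bf\|_{Z^0}\simeq\|f\|_{M(m)},\qquad \|\rho Bf\|_{Z^0}\simeq\|f\|_{M(m_2)},\qquad m_2=\int_I\frac{dt}{\jb{y+2t\xi}^{2}}.
$$
The first equivalence and duality give (i). Next, $m_2\le C\jb\xi^{-1}$ everywhere, and $m_2\le C\jb y^{-2}$ when $|y|\ge4|I||\xi|$. Thus $m_2\le C\jb z^{-1}$, which is \eqref{smooth}.

For the compactness in (ii) we show that $m_2/m\to0$ at infinity. Given $R\geq1$, we have
$$
m_2\le m/R+|S|,\qquad S=\{t\in I:|y+2t\xi|\le R\}.
$$
If $S$ is not empty, then $|z|\le C(R+|\xi|)$, $|S|\le R/|\xi|$, and
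$$
m(z)\ge\int_0^{|I|/2}\frac{ds}{1+R+2s|\xi|}=\frac1{2|\xi|}\log\Big(1+\frac{|I||\xi|}{1+R}\Big).
$$
Hence $\limsup_{|z|\to\infty}m_2/m\le1/R$ for every $R$.

To prove (iii), restrict the integral defining $G$ to $|t-s|\ge\epsilon$ and replace $\rho$ by $\chi_R\rho$. The new operator has a bounded, compactly supported kernel on $(\R^3\times I)^2$, so it is Hilbert--Schmidt. It converges to $G$ in norm as $\epsilon\to0$ and $R\to\infty$.

For general $k$ we use \eqref{equiv}, the bounds $|\partial^\alpha\rho|\le C_\alpha\rho$, and the fact that $\nabla$ and $x+2it\nabla$ commute with $\partial_t-i\Delta$. If $Q$ is one of $B,B^*,\rho B,G,G^*$, these show that the norm of $Qf$ at level $k$ is at most $C\sum_\nu\|Qf_\nu\|$, with the norms on the right taken at level $0$. The sum is finite, and each map $f\mapsto f_\nu$ is linear and bounded from level $k$ to level $0$. This gives the bounds. Applied to weakly null sequences, it gives the compactness.
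\end{proof}

We now describe the potentials. For $k\ge2$ let $P^k=W^{k,\infty}+H^k$. Multiplication by an element of $P^k$ is bounded on $\Sigma^s$ for $0\le s\le k$. Let $\V^k$ be the space of real functions
$$
V(x,t)=\mu\jb x^{-1}+\jb x^{-2}b(x,t),\qquad \mu\in\R,\quad b\in C(I:P^k),
$$
with norm $|\mu|+\sup_I\|b(t)\|_{P^k}$. We call $\mu$ the charge of $V$.

For $V\in\V^k$ let $U(t)$ be the propagator of $\partial_tv=i(\Delta+V)v$, with $U(0)=1$. It is unitary on $L^2$. By the Dyson series, $U(t)^{\pm1}$ are bounded on $\Sigma^s$ for $0\le s\le k$, and depend continuously on $V$ in operator norm.

\begin{lemma}\label{L2}
Let $k\ge12$, $f,g\in\Sigma^k$ and $\Phi=|x|^{-1}*(f\overline g)$. Then
$$
\big\|\jb x^2\big(\Phi-(f,g)\jb x^{-1}\big)\big\|_{P^{k+2}}+\|\jb x^2\nabla\Phi\|_{P^{k+1}}\le C\|f\|_k\|g\|_k.
$$
\end{lemma}

\begin{proof}
Let $h=f\overline g$. In each term of Leibniz' formula, put the weight and the factor with at most $k/2$ derivatives in $L^\infty$. Since $4+k/2+2\le k$, this gives $\|\jb x^4h\|_{H^k}\le C\|f\|_k\|g\|_k$.

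Write $|x|^{-1}=K_0+K_1$, with $K_0=\chi|x|^{-1}$. The Fourier transform of each $x^\alpha K_0$ is $O(\jb\xi^{-2})$, so $\jb x^2(K_0*h)$ is bounded in $H^{k+2}$. Considering separately $|x'|\le|x|/2$ and $|x'|>|x|/2$, one sees that
$$
\big|\partial_x^\alpha\big(K_1(x-x')-\jb x^{-1}\big)\big|\le C_\alpha\jb x^{-2}\jb{x'}^2.
$$
Since $\jb x^2h\in L^1$, the function $\jb x^2(K_1*h-(f,g)\jb x^{-1})$ is bounded in $W^{k+2,\infty}$. This proves the first bound. The second follows by differentiation.
\end{proof}

In particular, for $k\geq12$ the non-linearity in \eqref{H} is locally Lipschitz on $\Sigma^k$. Data close in $\Sigma^k$ to those of a Schwartz solution therefore give solutions $u\in C(I:\Sigma^k)$ depending continuously on the data. Their potentials depend continuously on the data in $\V^{k+2}$, and have charge $\kappa\|u(0)\|_{L^2}^2$.

Call a bounded operator $Q:M(\omega)\to M(\omega')$ \emph{regular} if
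$$
z\mapsto Q_z=\pi(z)^{-1}Q\pi(z)
$$
is $C^\infty$ in operator norm. The next lemma is the familiar argument of Beals and Cordes \cite{Be}, \cite{Co}.

\begin{lemma}\label{L3}
Let $Q:X^0\to Y^0$ be regular and invertible, and let $L_1,\dots,L_N$ be linear combinations of the $x_j$ and $\partial_j$. Then for $h\in\Sch$
$$
\|L_1\cdots L_NQ^{-1}h\|_{X^0}\le C\sum_{r=0}^N\ \sum_{j_1<\dots<j_r}\|L_{j_1}\cdots L_{j_r}h\|_{Y^0}.
$$
\end{lemma}

\begin{proof}
Since $(Q^{-1})_z=(Q_z)^{-1}$, the inverse is regular. Let $R$ be any regular operator and $h\in\Sch$. Differentiating $\pi(z)^{-1}Rh=R_z\pi(z)^{-1}h$ at $z=0$ gives $L_jRh=RL_jh+R'h$, where $R'$ is a linear combination of the first derivatives of $R_z$ at $0$. Since $(R_z)_{z'}=R_{z+z'}$, the operator $R'$ is again regular. The result follows by induction.
\end{proof}

Given $V_1,V_2\in\V^k$, with propagators $U_1,U_2$ and charges $\mu_1,\mu_2$, define
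$$
A=\int_IU_2(t)^{-1}(V_1-V_2)(t)\,U_1(t)\,dt.
$$
The integrand equals $-i\,\partial_t(U_2^{-1}U_1)$. The following is the ellipticity mentioned in Remark (e).

\begin{lemma}\label{L4}
For integers $0\le j\le k$, the operator $A:X^j\to Y^j$ is bounded and depends continuously on $(V_1,V_2)\in\V^k\times\V^k$. If $\mu_1\ne\mu_2$, it is Fredholm of index zero. If $V_1,V_2\in\V^k$ for every $k$, then $A:X^0\to Y^0$ is regular.
\end{lemma}

\begin{proof}
Put $q_l=\jb xV_l$ and $B_lf(t)=\rho\,U_l(t)f$. Duhamel's formula reads $B_l=B+iGq_lB_l$. On each side of $t=0$, $G$ and $G^*$ are Volterra operators. Hence $1-iGq_l$ and $1+iq_lG^*$ are invertible on $Z^j$, and
\begin{equation}\label{Bl}
B_l=(1-iGq_l)^{-1}B,\qquad B_l^*=B^*(1+iq_lG^*)^{-1}.
\end{equation}
Therefore
\begin{equation}\label{A}
A=B^*(1+iq_2G^*)^{-1}(q_1-q_2)(1-iGq_1)^{-1}B.
\end{equation}
Boundedness and continuity follow from Lemma \ref{L1} (i). Also $q_1-q_2=\mu_1-\mu_2+\rho^2b$, with $b\in C(I:P^k)$. So by Lemma \ref{L1} (ii) and (iii),
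\begin{equation}\label{comp}
A-(\mu_1-\mu_2)B^*B:X^j\to Y^j\quad\text{is compact.}
\end{equation}

By Lemma \ref{L1} (i) and the Lax--Milgram theorem, $B^*B:X^0\to Y^0$ is invertible. By \eqref{gal},
$$
(B^*B)_z=B^*\jb x\jb{x+y+2t\xi}^{-1}B,
$$
so $B^*B$ is regular. Lemma \ref{L3}, \eqref{equiv} and the density of $\Sch$ show that its inverse maps $Y^j$ to $X^j$. Thus $B^*B:X^j\to Y^j$ is invertible, and \eqref{comp} gives the Fredholm property.

Finally, by \eqref{gal}, $A_z$ is the operator $A$ for the potentials $V_l(x+y+2t\xi,t)$. It is given by \eqref{A} with $q_l=\jb xV_l(x+y+2t\xi,t)$. Under the last hypothesis these are $C^\infty$ functions of $z$ with values in $L^\infty(\R^3\times I)$. Hence $A$ is regular.
\end{proof}

\begin{corollary}\label{C2}
Let $V_1,V_2\in\V^k$ have different charges.

\emph{(i)} There is an operator $Ef=\sum_{\nu=1}^N(f,e_\nu)\,b_\nu$, with $e_\nu,b_\nu\in C_0^\infty$, such that $A+E:X^0\to Y^0$ is invertible.

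\emph{(ii)} For any such $E$ and any integer $1\le j\le k$, the operators
$$
(A+E)^{-1}:Y^j\to X^j,\qquad (A+E)^{-1}:\Sigma^j\to\Sigma^{j-1}
$$
are bounded. With $E$ fixed, they exist, are uniformly bounded, and depend continuously on the potentials in a neighborhood of $(V_1,V_2)$ in $\V^k\times\V^k$.
\end{corollary}

\begin{proof}
A Fredholm operator of index zero has an invertible finite rank perturbation. Invertibility is an open condition and $C_0^\infty$ is dense in $Y^0=(X^0)^*$, so (i) follows.

At level $j$ the operator $A+E$ is injective and has index zero, hence it is invertible. By interpolation its inverse maps $Y^{j-1/2}$ to $X^{j-1/2}$. By \eqref{emb} it then maps $\Sigma^j$ to $\Sigma^{j-1}$. The last assertion follows from the continuity in Lemma \ref{L4}.
\end{proof}

The remaining three lemmas are used only for Theorem \ref{T3}. The first is a variant of the estimate with weights $e^{\lambda x\cdot e}$ in \cite{KPV03}, and its proof uses the same splitting in frequency. As in \cite{FH}, the exponential is approximated by weights of polynomial growth. Our choice of these weights is made so that they also suit the Poisson equation.

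\begin{lemma}\label{L5}
Let $\lambda>0$ and $\phi(s)=n\operatorname{arsinh}(\lambda s/n)$, where $n\ge n(\lambda)$ is a large integer. If $v\in C^1([0,1]:\Sch)$ and $v(0)=v(1)=0$, then for every unit vector $e$
$$
\|e^{\phi(x\cdot e)}v\|_{L^2(dxdt)}\le16\,\|e^{\phi(x\cdot e)}(\partial_t-i\Delta)v\|_{L^2(dxdt)}.
$$
\end{lemma}

\begin{proof}
We may assume $x\cdot e=x_1$. Let $f=e^\phi v$, $H=e^\phi(\partial_t-i\Delta)v$, $D=-i\partial_1$ and $a=\phi'=\lambda\jb{\lambda x_1/n}^{-1}$. Then
\begin{equation}\label{conj}
\partial_tf=i(\Delta+a^2)f+(aD+Da)f+H.
\end{equation}
Below, $o(1)$ refers to $n\to\infty$ with $\lambda$ fixed. By scaling, the Fourier transforms of $a'$ and $(a^2)'$ have $L^1(\R)$ norm $o(1)$.

Let $\epsilon=1/(64\lambda)$. Choose smooth functions $0\le p_\pm\le1$ with $p_++p_-=1$ and $p_\pm(\xi)=0$ for $\pm\xi\le-\epsilon$. They satisfy
$$
(1+|\eta|)\,|p_\pm(\xi)-p_\pm(\eta)|\le C_\lambda|\xi-\eta|.
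$$
By Young's inequality on the Fourier side, the commutator of $p_\pm(D)$ with $ia^2+aD+Da=ia^2+2aD-ia'$ has norm $o(1)$ on $L^2$. So $f_\pm=p_\pm(D)f$ satisfies \eqref{conj} with a source of norm at most $\|H(t)\|_{L^2}+o(1)\|f(t)\|_{L^2}$.

Let $q=q(D)$, where $q(\xi)=(\xi+\epsilon)_+^{1/2}$. Since $(q(\xi)-q(\eta))^2\le|\xi-\eta|$, the operator $[q,[q,a]]=q^2a-2qaq+aq^2$ also has norm $o(1)$. Using $Df_+=(q^2-\epsilon)f_+$ and $0\le a\le\lambda$, we get
$$
((aD+Da)f_+,f_+)\ge-(2\epsilon\lambda+o(1))\|f_+\|_{L^2}^2.
$$
In the same way $((aD+Da)f_-,f_-)\le(2\epsilon\lambda+o(1))\|f_-\|_{L^2}^2$.

Integrate the energy identity for $f_+$ over $[t,1]$, and the one for $f_-$ over $[0,t]$. With $\|\cdot\|$ the norm of $L^2(dxdt)$, this gives
$$
\tfrac12\|f_\pm(t)\|_{L^2}^2\le\big(\tfrac1{32}+o(1)\big)\|f\|^2+\|H\|\,\|f\|.
$$
Hence $\|f\|^2\le(\frac14+o(1))\|f\|^2+8\|H\|\,\|f\|$, and the lemma follows.
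\end{proof}

The second is a classical weighted inequality for the Laplacian.

\begin{lemma}\label{L6}
Let $\Theta$ be a polynomial in $|x|^2$ with non-negative coefficients. Then for $\psi\in\Sch$
$$
\int\Theta\,|\psi|^2dx\le2\int\Theta\,|x|^4|\Delta\psi|^2dx.
$$
\end{lemma}

\begin{proof}
It suffices to take $\Theta=|x|^{2j}$, with $j\ge0$ an integer. Put $|x|=e^s$ and $g=|x|^{j+3/2}\psi$. On spherical harmonics of degree $l$,
$$
|x|^{j+7/2}\Delta\psi=(\partial_s-j-\tfrac32-l)(\partial_s-j-\tfrac12+l)\,g.
$$
The symbol of this operator has modulus at least $3/4$. Now apply Plancherel's theorem in $s$.
\end{proof}

The third is the Carleman estimate of \cite[Lemma 3.1]{EKPV06}, in the form given in \cite[Lemma 3]{KPV14}.

\begin{lemma}\label{L7}
Let $R$ be large, let $\varphi:[0,1]\to\R$ be smooth, and put $\Omega=e^{\sigma|x_1/R+\varphi(t)|^2}$. There is $c$, depending only on $\|\varphi'\|_\infty+\|\varphi''\|_\infty$, such that
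$$
\frac{\sigma^{3/2}}{R^2}\|\Omega g\|_{L^2(dxdt)}\le c\,\|\Omega\,(i\partial_t+\Delta)g\|_{L^2(dxdt)}
$$
for all $\sigma\ge cR^2$ and all $g\in C_0^\infty(\R^3\times(0,1))$ supported in $\{|x_1/R+\varphi(t)|\ge1\}$.
\end{lemma}

\section{Proof of Theorem \ref{T1}}

Let $I=[0,T]$. After an arbitrarily small change of $f_1$, we may assume $\|f_1\|_{L^2}\ne\|f_2\|_{L^2}$. Fix $k\ge12$. It is enough to find Schwartz solutions satisfying \eqref{two} whose data are arbitrarily close to $(f_1,f_2)$ in $\Sigma^k$, since their masses are then different. The proof has four steps.

\step1 Reduction to a fixed point problem.

The solutions with data $f_1,f_2$ have potentials with different charges. Let $E$ be the operator given by Corollary \ref{C2} (i) for these potentials. It stays fixed from now on. Put
$$
f_{2,R}=f_1-\chi_R(f_1-f_2),
$$
so that $f_{2,R}\to f_2$ in $\Sch$ as $R\to\infty$. For $g$ in the ball $\mathcal B=\{g\in\Sigma^k:\|g\|_k\le\delta\}$, let $u_1,u_2$ solve \eqref{H} with
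\begin{equation}\label{data}
u_1(0)=f_1+g,\qquad u_2(0)=f_{2,R}+g-iEg.
\end{equation}

There are $\delta_0,R_0$ such that the following holds for $\delta\le\delta_0$ and $R\ge R_0$. The solutions $u_l$ exist in $C(I:\Sigma^k)$. Their potentials $V_l$ have different charges and lie in the neighborhood in $\V^{k+2}\times\V^{k+2}$ given by Corollary \ref{C2} (ii), which we may take bounded.

We write $U_l=U_l(T)$ and $A$ for the operators defined by these potentials. They depend on $g$ and $R$. We have $u_l(T)=U_lu_l(0)$ and $U_1=U_2(1+iA)$. Hence $w=u_1-u_2$ satisfies
$$
w(0)=\chi_R(f_1-f_2)+iEg\in C_0^\infty,
$$
and
$$
w(T)=h+i\,U_2(A+E)g,\qquad h=U_1f_1-U_2f_{2,R}.
$$
Thus $w(T)=\chi_Rh$, which has compact support, provided that
\begin{equation}\label{fix}
g=\Psi(g):=i\,(A+E)^{-1}U_2^{-1}(1-\chi_R)h.
\end{equation}

\step2 The map $\Psi$ has a fixed point in $\mathcal B$.

The function $h$ depends on $g$ only through the potentials, which are bounded in $\V^{k+2}$. So $\|h\|_{k+2}\le C$, with $C$ independent of $g$, $\delta$ and $R$. Corollary \ref{C2} (ii), with $j=k+2$ and $j=k+1$, gives
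$$
\|\Psi(g)\|_{k+1}\le C,\qquad \|\Psi(g)\|_k\le C\|(1-\chi_R)h\|_{k+1}\le\frac CR\|h\|_{k+2}\le\frac {C'}R.
$$
Given $\delta\le\delta_0$, take any $R\ge\max(R_0,C'/\delta)$. Then $\Psi$ maps $\mathcal B$ into a compact subset of $\mathcal B$, because the inclusion $\Sigma^{k+1}\subset\Sigma^k$ is compact.

The map $\Psi$ is continuous, since $g\mapsto(V_1,V_2)$ is continuous from $\Sigma^k$ to $\V^{k+2}\times\V^{k+2}$. Schauder's theorem yields a solution of \eqref{fix}. The data \eqref{data} tend to $(f_1,f_2)$ in $\Sigma^k$ as $\delta\to0$ and $R\to\infty$.

\step3 The fixed point belongs to $\Sch$.

Suppose $u_1,u_2\in C(I:\Sigma^r)$ for some integer $r\ge k$. By Lemma \ref{L2}, $V_1,V_2\in\V^{r+2}$, so $U_2^{-1}(1-\chi_R)h\in\Sigma^{r+2}$. The operator $A+E:X^0\to Y^0$ is invertible, so Corollary \ref{C2} (ii) applies with $r+2$ in place of $k$. By \eqref{fix}, $g\in\Sigma^{r+1}$. Then $u_l(t)=U_l(t)u_l(0)$ belongs to $C(I:\Sigma^{r+1})$. By induction $u_1,u_2$ are Schwartz solutions, and \eqref{two} holds.

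\step4 The radial case.

All the spaces of Section 2 are invariant under rotations. For radial potentials, $A$ and $B^*B$ commute with rotations. By \eqref{comp}, $A$ is then Fredholm of index zero between the radial subspaces of $X^j$ and $Y^j$. Corollary \ref{C2} therefore holds on these subspaces, with $e_\nu,b_\nu$ radial, and Steps 1--3 can be carried out with radial $g$. \qed

\section{Proof of Theorem \ref{T2}}

By translation in time we may assume that the three times are $t_1<t_2=0<t_3$. Let $I=[t_1,t_3]$, and let $K$ be a closed ball containing the supports of the three functions $w(t_j)$.

Suppose that the masses are different. Then the potentials $V_1,V_2$ in \eqref{not} have different charges, and they belong to every $\V^k$. Constants may depend on $u_1,u_2,K$ and the $t_j$. We fix $k=13$ and put
$$
N(v)=\sup_{t\in I}\|v(t)\|_{k-1/2}+\|\jb x^{-1}v\|_{Z^k}.
$$

\step1 An a priori estimate. Let $v_1,v_2\in C^1(I:\Sch)$ satisfy
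\begin{equation}\label{lin}
\partial_tv_l=i(\Delta v_l+V_lv_l+F_l),\qquad \operatorname{supp}\,(v_1-v_2)(t_j)\subset K,\quad j=1,2,3.
\end{equation}
We claim that
\begin{equation}\label{apriori}
N(v_1)+N(v_2)\le C\sum_{l=1}^2\Big(\|\jb xF_l\|_{Z^k}+\|e^{-|x|}v_l(0)\|_{L^2}\Big).
\end{equation}

\underline{Proof of Step 1}: Write $f_l=v_l(0)$, $d=v_1-v_2$ and
$$
\mathcal E=\sum_{l=1}^2\big(\|\jb xF_l\|_{Z^k}+\|f_l\|_1\big).
$$
Let $t'<t''$ be two of the three times. The interval $I'=[t',t'']$ contains $0$. Let $A,B_2,m,X^j,Y^j$ be the objects of Section 2 for this interval. Take $E$ as in Corollary \ref{C2}, and put $Q=(A+E)^{-1}$.

The function $\zeta(t)=U_2(t)^{-1}d(t)$ satisfies $\zeta'=iU_2^{-1}(\psi v_1+F_1-F_2)$. Hence
$$
\zeta(t'')-\zeta(t')=iAf_1+ir,\qquad r=B_2^*\rho^{-1}\big(\psi\,(v_1-U_1f_1)+F_1-F_2\big).
$$
Duhamel's formula gives $\|v_1-U_1f_1\|_{Z^k}\le C\|F_1\|_{Z^k}$. So by \eqref{Bl} and Lemma \ref{L1}, $\|r\|_{Y^k}\le C\mathcal E$. We obtain
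\begin{equation}\label{dec}
f_1=Q(Ef_1-r)-iQ\zeta(t'')+iQ\zeta(t').
\end{equation}
By Corollary \ref{C2} and \eqref{emb}, the first term satisfies
\begin{equation}\label{first}
\|Q(Ef_1-r)\|_{k-1/2}\le C\mathcal E.
\end{equation}

We turn to the other two terms. Let $\tau\in\{t',t''\}$, $L(t)=x+2i(t-\tau)\nabla$ and $p(t)=U_2(t)\zeta(\tau)$. Since $p(\tau)=d(\tau)$ is supported in $K$ and $L(\tau)=x$,
$$
\|L(\tau)^\alpha p(\tau)\|_1\le C_\alpha\|d(\tau)\|_1\le C_\alpha\mathcal E.
$$
Now $L(t)$ commutes with $\partial_t-i\Delta$, and $[L(t),V_2]=2i(t-\tau)\nabla V_2$. By Duhamel's formula and induction on $|\alpha|$, the bound above holds at all times in $I$. At $t=0$ it reads $\|L(0)^\alpha\zeta(\tau)\|_1\le C_\alpha\mathcal E$.

The operator $A+E$ is regular, by Lemma \ref{L4} and because $e_\nu,b_\nu\in\Sch$. Since $\Sigma^1\subset Y^0$, Lemma \ref{L3} gives $\|L(0)^\alpha Q\zeta(\tau)\|_{X^0}\le C_\alpha\mathcal E$. The symbol of $L(0)$ is $y+2\tau\xi$, and $m\ge c\jb z^{-1}$. So by \eqref{symb},
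\begin{equation}\label{second}
\int\jb z^{-1}\jb{y+2\tau\xi}^{2k}\,|WQ\zeta(\tau)|^2dz\le C\mathcal E^2.
\end{equation}
From \eqref{dec}, \eqref{first} and \eqref{second} we conclude that, for each $c>0$,
$$
\int_{\Gamma(t',t'')}\jb z^{2k-1}|Wf_1|^2dz\le C_c\,\mathcal E^2,
$$
where
$$
\Gamma(t',t'')=\{z:\ |y+2t'\xi|\ge c|z|,\ \ |y+2t''\xi|\ge c|z|\}.
$$

This is where the third time enters. Any two of the three vectors $y+2t_j\xi$ determine $z$ linearly. So if $c$ is small, at most one of them has length less than $c|z|$, and the three sets $\Gamma(t',t'')$ cover $\R^6$. Thus $\|f_1\|_{k-1/2}\le C\mathcal E$. By symmetry the same holds for $f_2$.

The inclusion $\Sigma^{k-1/2}\subset\Sigma^1$ is compact, so for every $\eta>0$
$$
\|f\|_1\le\eta\|f\|_{k-1/2}+C_\eta\|e^{-|x|}f\|_{L^2}.
$$
Hence $\|f_1\|_{k-1/2}+\|f_2\|_{k-1/2}$ is bounded by the right hand side of \eqref{apriori}. So is $\sup_I\|v_l(t)\|_{k-1/2}$, by Duhamel's formula for $U_l$. Finally, Duhamel's formula for $e^{it\Delta}$, Minkowski's inequality and \eqref{smooth} give
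$$
\|\jb x^{-1}v_l\|_{Z^k}\le C\|f_l\|_{k-1/2}+C\int_I\|V_lv_l+F_l\|_{k-1/2}\,dt.
$$
This proves \eqref{apriori}.

\step2 Factorial bounds. We use powers of $J=x_1+2it\partial_1$, as in the work of Hayashi and Saitoh \cite{HS} on analytic smoothing. Let
$$
u_{l,n}=\frac{J^nu_l}{n!},\qquad a_n=N(u_{1,n})+N(u_{2,n}).
$$
We claim that $a_n\le C^{n+1}$.

Since $J$ is a differential operator commuting with $\partial_t-i\Delta$, the pair $(u_{1,n},u_{2,n})$ satisfies \eqref{lin} with the same $K$, and with
$$
F_l=\sum_{j=1}^n\frac{(2it\partial_1)^jV_l}{j!}\,u_{l,n-j}.
$$
The identity $2it\partial_1(f\overline g)=(Jf)\overline g-f\,\overline{Jg}$ shows that
$$
\frac{(2it\partial_1)^jV_l}{j!}=\frac{2it\kappa}{j}\sum_{p+q=j-1}(-1)^q\,\partial_1\big(|x|^{-1}*(u_{l,p}\,\overline{u_{l,q}})\big).
$$
By Lemma \ref{L2}, with $k-1$ in place of $k$, the product of this function with $\jb x^2$ is bounded in $P^k$ by $C\sum_{p+q=j-1}a_pa_q$. Therefore
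$$
\|\jb xF_l\|_{Z^k}\le C\sum_{p+q+r=n-1}a_pa_q\,\|\jb x^{-1}u_{l,r}\|_{Z^k}.
$$
Also $u_{l,n}(0)=x_1^nu_l(0)/n!$, so $\|e^{-|x|}u_{l,n}(0)\|_{L^2}\le\|u_l(0)\|_{L^2}$. By \eqref{apriori}, there is $C_0\ge1$ independent of $n$ with
$$
a_n\le C_0\Big(1+\sum_{p+q+r=n-1}a_pa_qa_r\Big),\qquad n\ge0.
$$
Let $s=(3C_0)^{-3}$ and $S_n=\sum_{j\le n}a_js^j$, with $S_{-1}=0$. Then $S_n\le2C_0+C_0sS_{n-1}^3$. By induction $S_n\le3C_0$ for every $n$, which proves the claim.

\step3 Conclusion. For $t\neq0$ we have $J=e^{i|x|^2/4t}(2it\partial_1)e^{-i|x|^2/4t}$. By Step 2, the function $g=e^{-i|x|^2/4t_3}w(t_3)$ satisfies
$$
\|\partial_1^ng\|_{L^2}\le C^{n+1}n!.
$$
So $e^{\epsilon|\xi_1|}\widehat g\in L^2$ for some $\epsilon>0$, and $g$ is real analytic in $x_1$ for almost every $(x_2,x_3)$. Since $g$ has compact support, it vanishes. Then $u_1(t_3)=u_2(t_3)$, contrary to the assumption that the masses differ. \qed

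\section{Proof of Theorem \ref{T3}}

The scaling $u\mapsto Tu(T^{1/2}x,Tt)$ preserves \eqref{H}, so we may take $T=1$. In this section $\|\cdot\|$ is the norm of $L^2(\R^3\times[0,1])$.

\step1 The function $\psi(t)$ is bounded in $\Sch$ for $0\le t\le1$.

Let $h=|u_1|^2-|u_2|^2$, so that $\partial^\alpha\psi=\kappa|x|^{-1}*\partial^\alpha h$. By \eqref{multi}, each $\partial^\alpha h$ is orthogonal to all harmonic polynomials. The Taylor polynomials of $x'\mapsto|x-x'|^{-1}$ at $x'=0$ are harmonic, so they can be subtracted from the kernel. Since $h$ is bounded in $\Sch$, this gives $\partial^\alpha\psi=O(|x|^{-N})$ for every $N$. We also record that $\Delta\psi=-4\pi\kappa h$, whence
\begin{equation}\label{poisson}
\jb x^2|\Delta\psi|\le C|w|.
\end{equation}

\step2 The functions $w$ and $\psi$ vanish outside a fixed ball for $0\le t\le1$.

Take $\lambda,n,\phi$ as in Lemma \ref{L5}, and define
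$$
\Theta(x)=\frac1{4\pi}\int_{S^2}e^{2\phi(x\cdot e)}\,de=\frac1{4\pi}\int_{S^2}\cosh\big(2\phi(x\cdot e)\big)\,de.
$$
We have
$$
\cosh(2n\operatorname{arsinh}s)=\sum_{j=0}^n\binom{2n}{2j}s^{2j}(1+s^2)^{n-j}.
$$
So $\Theta$ is a polynomial in $|x|^2$ with non-negative coefficients. Moreover
\begin{equation}\label{theta}
\Theta(x)\le e^{2\lambda|x|},\qquad \lim_{n\to\infty}\Theta(x)=\frac{\sinh(2\lambda|x|)}{2\lambda|x|}.
\end{equation}
In what follows the constants are independent of $\lambda$ and $n$. Lemma \ref{L6} and \eqref{poisson} give
\begin{equation}\label{psiw}
\|\Theta^{1/2}\psi\|\le C\|\Theta^{1/2}w\|.
\end{equation}

Let $v=(1-\chi_r)w$, with $r$ so large that $v(0)=v(1)=0$. By \eqref{weq},
$$
(\partial_t-i\Delta)v=iV_1v+i(1-\chi_r)\psi u_2+i[\Delta,\chi_r]w.
$$
Square the inequality of Lemma \ref{L5} and average it over $e\in S^2$. Using \eqref{theta} and \eqref{psiw} we get
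$$
\|\Theta^{1/2}v\|\le C\sup_{|x|\ge r,\ 0\le t\le1}\big(|V_1|+|u_2|\big)\,\|\Theta^{1/2}v\|+C_r\,e^{2\lambda r},
$$
with $C$ independent of $r$. The left hand side is finite. Fix $r$ so large that the first term on the right can be absorbed. Then
$$
\|\Theta^{1/2}w\|+\|\Theta^{1/2}\psi\|\le Ce^{2\lambda r}.
$$
Letting $n\to\infty$, Fatou's lemma gives
$$
\int_0^1\!\!\int\frac{\sinh(2\lambda|x|)}{2\lambda|x|}\,\big(|w|^2+|\psi|^2\big)\,dxdt\le Ce^{4\lambda r}.
$$
Letting $\lambda\to\infty$, we find that $w=\psi=0$ for $|x|>2r$.

\step3 Conclusion. Fix $R\ge8r$ as in Lemma \ref{L7}. Then $|x_1|/R\le1/4$ on the supports of $w$ and $\psi$. Choose a smooth $\varphi$ which vanishes near $t=0$ and $t=1$ and equals $3$ on $[1/3,2/3]$. Choose a smooth $0\le\eta(t)\le1$ which vanishes where $\varphi\le3/2$ and equals $1$ where $\varphi\ge2$. Schwartz solutions are smooth in $(x,t)$, so $g=\eta w$ is admissible in Lemma \ref{L7}.

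We first estimate $\psi$. Fix $t_0$ with $\varphi(t_0)\ge3/2$, and a non-zero $\theta\in C_0^\infty(0,1)$. Apply Lemma \ref{L7} to $\theta(t)\psi(x,t_0)$, with $\varphi$ replaced by the constant $\varphi(t_0)$. For large $\sigma$ the term containing $\theta'$ can be absorbed, and we obtain
$$
\|\Omega(\cdot,t_0)\psi(\cdot,t_0)\|_{L^2}\le C\|\Omega(\cdot,t_0)\Delta\psi(\cdot,t_0)\|_{L^2},
$$
uniformly in $t_0$ and $\sigma$. By \eqref{poisson}, $\|\Omega\,\eta\psi\|\le C\|\Omega g\|$.

Now apply Lemma \ref{L7} to $g$. By \eqref{weq},
$$
|(i\partial_t+\Delta)g|\le C\big(|g|+\eta|\psi|\big)+|\eta'w|,
$$
and $\Omega\le e^{\sigma(9/4)^2}$ on the support of $\eta'w$. Hence
$$
\sigma^{3/2}\|\Omega g\|\le C\|\Omega g\|+Ce^{\sigma(9/4)^2}.
$$
For $1/3\le t\le2/3$ we have $g=w$, and $\Omega\ge e^{\sigma(11/4)^2}$ on its support. Letting $\sigma\to\infty$ gives $w=0$ for these times. By uniqueness for the Cauchy problem, $u_1\equiv u_2$. \qed

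\end{document}
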